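\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\xm{x_{\rm min}}
\begin{document}

\title{Divergence of the Gottfried sum and re-evaluation of its finite part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Gottfried integral diverges at small $x$ once
electromagnetism is included. At leading order in $\alpha_s$, and for
arbitrary isospin-violating quark and gluon distributions, its
expansion in isospin breaking is finite at no more than three values
of $Q^2$. For its isospin limit $S_G^{(0)}$ we obtain the scale
dependence at N$^3$LO. It is much weaker than in the NNLO expression in
use, whose second-order term we correct. Replacing the small $x$
extrapolation by two sign conditions, we find
$0.228\pm0.020\le S_G^{(0)}\le0.280\pm0.007$.
\end{abstract}
\maketitle

The Gottfried sum~\cite{gott} is the limit $\xm\to0$ of
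\beq
S_G(\xm,Q^2)\equiv\int_{\xm}^1\frac{dx}{x}
\left[F_2^p(x,Q^2)-F_2^n(x,Q^2)\right],
\label{sg}
\eeq
and its departure from $\frac13$ measures the excess of $\bar d$ over
$\bar u$ in the proton. The NMC obtained
$S_G=0.235\pm0.026$~\cite{nmc94}. Abbate and Forte~\cite{af} used a
neural network fit and a Regge tail with 100\% uncertainty, found
$0.244\pm0.045$, and concluded that the small $x$ error had been
underestimated. A later analysis of the NMC data by truncated moments
gave $0.234\pm0.022$~\cite{kkt}. The E866 Drell--Yan data correspond to
$0.255\pm0.008$~\cite{e866} or $0.266\pm0.011$~\cite{kkt}, depending on
the extrapolation.

All these determinations assume that the limit exists, a point which
Ref.~\cite{af} left open. Guzey {\it et al.}~\cite{guzey} argued, from
the different sizes of the proton and neutron, that it should not.
Isospin violation in parton distributions due to QED has been studied
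extensively~\cite{mrst,gjr,wty,xzh}. However, the distributions at the
starting scale are nonperturbative, and they might compensate any given
source of divergence. To our knowledge this has not been excluded.

Here we exclude it, within leading-order evolution. We then turn to the
isospin limit of the sum, which is what the above numbers estimate. We
extend its scale dependence from NNLO~\cite{kp,bkm} to N$^3$LO, and we
bound its value without assuming a small $x$ shape. We use no new data,
and we do not obtain an error bar smaller than those which follow from
the Drell--Yan data when a shape is assumed.

We begin with the small $x$ limit. Count $\alpha$ and $m_d-m_u$ as
first-order quantities, and expand
\beq
S_G=S_G^{(0)}+S_G^{(1)}+S_G^{(2)}+\dots,
\eeq
and likewise all parton distributions. At zeroth order isospin is exact
and there are no photons. At first order the photon distribution is
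fixed by the structure functions~\cite{lux}. Its elastic part is, as
$x\to0$,
\[
x\gamma_{\rm el}=\frac{\alpha}{\pi}\int_{x^2M^2}^{Q^2}
\frac{dk^2}{k^2}\,G_E^2(k^2)+O(1),
\]
with $G_E(0)=1$ for the proton and $0$ for the neutron. The inelastic
part of $x(\gamma^p-\gamma^n)$ is an integral over lower scales of
weighted Gottfried-type integrals in the isospin limit. It is bounded
if the isovector structure functions have the usual Regge behaviour in
that limit. Therefore, at first order,
\beq
x\,(\gamma^p-\gamma^n)=K\ln\frac1x+O(1),\qquad K=\frac{2\alpha}{\pi}.
\label{coul}
\eeq
This is the Coulomb field of the proton. We show that quarks and gluons
cannot compensate it.

{\it Theorem.} Let the distributions obey the leading-order QCD and QED
evolution equations with $n_f=3$, $4$ or $5$, and let their Mellin
moments of sufficiently high order exist. Assume that $S_G^{(0)}$ is
bounded as $\xm\to0$, and that Eq.~(\ref{coul}) holds at one scale.
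Then, for any quark and gluon input at first and second order, there
are at most three values of $Q^2$ at which both $S_G^{(1)}$ and
$S_G^{(2)}$ are bounded. More precisely, if $S_G^{(1)}$ is bounded at
four scales, then at one of them $S_G^{(2)}/\ln^2\xm$ does not tend to
zero.

{\it Proof.} Let $Q_1<Q_2<Q_3<Q_4$ be the four scales. We use
$\tau=\int_{Q_1^2}^{Q^2}\frac{\alpha_s}{2\pi}\,d\ln\mu^2$, so that
$\tau_1=0$ and
\[
\epsilon(\tau)\equiv\frac{\alpha}{\alpha_s}=\rho\,e^{b\tau},
\qquad b=\frac{\beta_0}{2}>0,
\]
with $\beta_0=11-\frac23n_f$. Let $\Sigma$, $g$, $\gamma$ and $F$ be
the moments $\int_0^1dx\,x^\omega$ of the proton minus neutron
differences of $\sum_q(q+\bar q)$, the gluon, the photon and
$\sum_qe_q^2(q+\bar q)$. Integration by parts gives
\beq
F(\omega,\tau)=\omega\int_0^\infty d\xi\,e^{-\omega\xi}\,
S_G(e^{-\xi},Q^2).
\label{abel}
\eeq
Hence a bounded $S_G$ implies $F=O(1)$ as $\omega\to0^+$, and
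$S_G=o(\ln^2\xm)$ implies $F=o(\omega^{-2})$. In both cases $F$ is
analytic for $\omega>0$.

Define $E_k=\sum_qe_q^k$, $\eta=E_2/n_f$, and the nonsinglet
$T=F-\eta\Sigma$. With a dot for $d/d\tau$, the evolution
equations~\cite{mrst} are
\begin{align}
\dot T&=\lambda_0T+s_T,\nonumber\\
\dot\Sigma&=\lambda_0\Sigma+n_fp_{qg}\,g+s_\Sigma,\nonumber\\
\dot g&=C_Fp_{gq}\Sigma+P_{gg}\,g,\label{evol}\\
\dot\gamma&=\epsilon\,p_{gq}F,\nonumber
\end{align}
where $\lambda_0=C_Fp_{qq}$ and
\begin{align}
s_\Sigma&=\epsilon\left[p_{qq}F+6E_2\,p_{qg}\gamma\right],\label{src}\\
s_T&=\epsilon\left[p_{qq}\left(\tfrac59F-\tfrac4{81}\Sigma\right)
+6E_4\,p_{qg}\gamma\right]-\eta s_\Sigma.\nonumber
\end{align}
We have used $e_q^4=\frac59e_q^2-\frac4{81}$. Lepton distributions, the
virtual photon kernel and the running of $\alpha$ affect $F$ only
through terms of third order, or not at all, apart from an $O(\omega)$
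change of the second-order sources which is immaterial below. The
sources at a given order contain only distributions of lower order. As
$\omega\to0$,
\begin{align*}
p_{qq}&\simeq-(2\zeta_2-\tfrac54)\,\omega,& p_{qg}&\to\tfrac23,\\
p_{gq}&\simeq2/\omega,& P_{gg}&\simeq6/\omega.
\end{align*}

For $\omega>0$ the off-diagonal entries of the $(\Sigma,g)$ matrix are
positive. Its eigenvalues are thus analytic and satisfy
$\lambda_-<\lambda_0<\lambda_+$. The trace and determinant give
\beq
\lambda_+\simeq\frac6\omega,\qquad
\lambda_-\to-\delta,\qquad\delta=\frac{8n_f}{27}.
\eeq
The $\Sigma\Sigma$ entries of the two spectral projectors are
$\kappa_+=(\lambda_0-\lambda_-)/(\lambda_+-\lambda_-)\simeq
\delta\omega/6$ and $\kappa_-=1-\kappa_+$. At each order the general
solution on $0\le\tau\le\tau_4$ is therefore
\begin{align}
T&=Ae^{\lambda_0\tau}
+\int_0^\tau d\sigma\,e^{\lambda_0(\tau-\sigma)}s_T,\nonumber\\
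\Sigma&=Be^{\lambda_-\tau}+Ce^{\lambda_+(\tau-\tau_4)}
+\kappa_-\!\int_0^\tau d\sigma\,e^{\lambda_-(\tau-\sigma)}s_\Sigma
\nonumber\\
&\quad-\kappa_+\!\int_\tau^{\tau_4}d\sigma\,
e^{\lambda_+(\tau-\sigma)}s_\Sigma.\label{sol}
\end{align}
The three functions $A$, $B$, $C$ of $\omega$ carry all the dependence
on the input.

By Rolle's theorem, a nontrivial combination of three exponentials with
distinct real exponents has at most two real zeros. So $A$, $B$, $C$
are determined, for every $\omega>0$, by the sources and the values of
$F=T+\eta\Sigma$ at $\tau_1$, $\tau_2$, $\tau_4$. The moments of the
singlet and gluon may exist only at large $\omega$. But whenever the
four $F(\omega,\tau_i)$ and the sources are analytic for $\omega>0$,
this linear system continues $A$, $B$, $C$ to all $\omega>0$, and the
equation at $\tau_3$ remains true by analyticity.

As $\omega\to0$ the matrix of the system, acting on
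$(A,\eta B,\eta C)$, tends to
\[
\begin{pmatrix}1&1&0\\1&e^{-\delta\tau_2}&0\\
1&e^{-\delta\tau_4}&1\end{pmatrix},
\]
which is invertible. All exponentials in Eq.~(\ref{sol}) stay bounded,
because $\lambda_+$ only multiplies nonpositive numbers. Hence, for
small $\omega$ and with $c$ independent of $\omega$,
\begin{multline}
|A|+|B|+|C|+\sup_\tau\left(|T|+|\Sigma|\right)\\
\le c\Big[\max_i|F(\tau_i)|+\sup_\tau\left(|s_T|+|s_\Sigma|\right)\Big].
\label{bound}
\end{multline}

Now suppose that $S_G^{(1)}$ is bounded and $S_G^{(2)}=o(\ln^2\xm)$ at
all four scales. At zeroth order $\Sigma$, $g$ and $\gamma$ vanish, and
$F^{(0)}\propto e^{\lambda_0\tau}$ is $O(1)$. The first-order sources
are then $O(\omega)$, so Eq.~(\ref{bound}) shows that $T^{(1)}$ and
$\Sigma^{(1)}$ are $O(1)$ on the whole interval. Equation~(\ref{coul})
and the last of Eqs.~(\ref{evol}) give
$\gamma^{(1)}=K/\omega^2+O(1/\omega)$, again on the whole interval. The
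second-order sources thus obey, uniformly in $\tau$,
\begin{align*}
\omega^2s_\Sigma&\to4K\rho\,E_2\,e^{b\tau},\\
\omega^2s_T&\to4K\rho\,(E_4-\eta E_2)\,e^{b\tau}.
\end{align*}

By Eq.~(\ref{bound}), $\omega^2A$, $\omega^2B$ and $\omega^2C$ are
bounded at second order. Take a sequence $\omega\to0$ along which they
converge. At $\tau_1$, $\tau_2$, $\tau_3$ the terms proportional to $C$
and to $\kappa_+$ drop out, and Eq.~(\ref{sol}) gives
\beq
\omega^2F^{(2)}(\tau_i)\to A'+B'e^{-\delta\tau_i}+KH\,e^{b\tau_i},
\label{lim}
\eeq
with some constants $A'$, $B'$ and
\beq
H=4\rho\left[\frac{E_4-\eta E_2}{b}+\frac{\eta E_2}{b+\delta}\right].
\label{H}
\eeq
The Cauchy--Schwarz inequality gives $E_4\ge\eta E_2$, and $b>0$ by
asymptotic freedom, so $H>0$. The right-hand side of Eq.~(\ref{lim})
can then vanish at no more than two points. By assumption it vanishes
at three. This contradiction proves the theorem.

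The term $e^{b\tau}\propto1/\alpha_s$ is the pointlike part of the
photon structure function~\cite{witten}. It cannot be cancelled because
no hadronic input has this scale dependence. Its coefficient is small:
$KH/2$, which multiplies $\ln^2\xm$, is about $10^{-5}$ for $n_f=3$ and
$\alpha_s=0.3$.

Unless the input is tuned, the divergence is stronger and appears one
order earlier. Suppose that at first order the quarks and gluons are
isospin symmetric at $Q_1$, as in the radiative picture of
Refs.~\cite{mrst,gjr}. Solving Eq.~(\ref{evol}) forward from $\tau=0$
gives, for every $\tau>0$ and $\omega\to0$,
\beq
F^{(1)}\simeq-\frac{\eta\rho\delta}{36}\left(2\zeta_2-\tfrac54\right)
S_G^{(0)}\,\omega^3e^{\lambda_+\tau}.
\eeq
This is the essential singularity responsible for the small $x$ rise of
$F_2$~\cite{derujula}. By Eq.~(\ref{abel}), $S_G^{(1)}$ is then not
bounded by any power of $\ln\xm$. The sign corresponds to a neutron
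excess, opposite to the effect proposed in Ref.~\cite{guzey}.

A finite extrapolation error can therefore be attached to the isospin
limit $S_G^{(0)}$, but not to the integral Eq.~(\ref{sg}) itself. Let
us now compute the leading-twist scale dependence of $S_G^{(0)}$, with
massless quarks, in the $\overline{\rm MS}$ scheme and with
$a=\alpha_s/4\pi$. We have
\begin{align}
S_G^{(0)}&=\tfrac13\left(1+c_2a^2+c_3a^3+\dots\right)q_3,\nonumber\\
\frac{d\ln q_3}{d\ln Q^2}&=p_1a^2+p_2a^3+p_3a^4+\dots,
\label{rg}
\end{align}
where $q_3=\int_0^1dx\,(u+\bar u-d-\bar d)$, and $p_k$ is the first
moment of the splitting function $P^{(k)+}_{\rm ns}$. The known
coefficients are~\cite{rs,mvv,bkm,mrv}
\begin{align}
p_1&=-1.278776,\qquad p_2=-80.857+1.2146\,n_f,\nonumber\\
c_2&=-4.378539,\\
c_3&=-125.295-0.6502\,n_f-33.677\,(3E_1).\nonumber
\end{align}
The last term comes from diagrams in which the two photons couple to
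different quark lines~\cite{vvm,mrv}. Its charge factor for
$F_2^p-F_2^n$ is $E_1(e_u-e_d)/(e_u^2-e_d^2)=3E_1$, which is $0$ for
$n_f=3$ and $2$ for $n_f=4$.

\begin{table}[t]
\caption{First moment of $P^{(3)+}_{\rm ns}$ from Eq.~(2.23) of
Ref.~\cite{mv}, with $x_1=1-x$, $L_0=\ln x$, $L_1=\ln x_1$. The
coefficients in the first block are to be multiplied by $25000$,
$25000$ and $250$ respectively. The plus distribution integrates to
zero.}
\footnotesize
\begin{tabular}{|c|c||r|r|r|}
\hline
term & $\int_0^1dx$ & $n_f^0$ & $n_f^1$ & $n_f^2$\\
\hline\hline
$x_1$ & $1/2$ & $3.8985$ & $-0.74096$ & $3.0008$\\
$xx_1$ & $1/6$ & $2.5079$ & $0.59892$ & $0.8619$\\
$x^2x_1$ & $1/12$ & $-0.56226$ & $-0.15132$ & $-0.12411$\\
$x^3x_1$ & $1/20$ & $0.41604$ & $0.10925$ & $0.31595$\\
$x_1L_1$ & $-1/4$ & $-1.8664$ & $1.0988$ & $0.03394$\\
$L_0L_1$ & $2-\zeta_2$ & $-1.8636$ & $1.1103$ & $0.40431$\\
$x_1L_1^2$ & $1/4$ & $0.17547$ & $-0.01060$ & $0$\\
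$xL_0$ & $-1/4$ & $0.5684$ & $1.0576$ & $-0.37529$\\
$xL_0^2$ & $1/4$ & $0.63438$ & $0.02492$ & $-0.21684$\\
$xL_0^3$ & $-3/8$ & $0.06534$ & $0.00670$ & $-0.02295$\\
\hline
\multicolumn{2}{|c||}{integral} & $54548.5$ & $-10540.26$ & $458.199$\\
\hline\hline
$L_0$ & $-1$ & $53742.86$ & $-8700.346$ & $393.0056$\\
$L_0^2$ & $2$ & $15806.64$ & $-2658.355$ & $112.5705$\\
$L_0^3$ & $-6$ & $2641.883$ & $-389.1653$ & $16.52675$\\
$L_0^4$ & $24$ & $269.8936$ & $-31.34156$ & $0.790124$\\
$L_0^5$ & $-120$ & $13.16872$ & $-1.053498$ & $0$\\
$L_0^6$ & $720$ & $0.351166$ & $0$ & $0$\\
$1$ & $1$ & $-31828.934$ & $8420.314$ & $-376.0092$\\
$L_1$ & $-1$ & $16950.937$ & $-2741.830$ & $26.68861$\\
$\delta(x_1)$ & $1$ & $23393.508$ & $-5550.044$ & $193.8591$\\
\hline
\multicolumn{2}{|c||}{integral} & $-58217.2$ & $10704.95$ & $-456.901$\\
\hline\hline
\multicolumn{2}{|c||}{total} & $-3668.7$ & $164.69$ & $1.298$\\
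\hline
\end{tabular}
\label{tab:p3}
\end{table}

The missing ingredient is $p_3$. The four-loop kernel was recently
computed by Gehrmann {\it et al.}~\cite{gmsy}, and parametrized by Moch
and Vogt~\cite{mv}. We integrate this parametrization term by term in
Table~\ref{tab:p3}, and obtain
\beq
p_3=-3668.7+164.69\,n_f+1.298\,n_f^2.
\label{p3}
\eeq
There is no $n_f^3$ term, because this part of the kernel is shared with
$P^{(3)-}_{\rm ns}$, whose first moment vanishes. As a check, the same
integrals applied to the parametrization of $P^{(3)-}_{\rm ns}$ give
zero to within $0.02$ for each power of $n_f$. This required a shift of
$0.7$ in the endpoint term in Ref.~\cite{mv}, so we estimate the error
on $p_3$ to be about one unit.

With $da/d\ln Q^2=-\beta_0a^2-\beta_1a^3-\beta_2a^4$, the solution of
Eq.~(\ref{rg}) is $q_3\propto\exp(r_1a+r_2a^2+r_3a^3)$, where
\begin{align*}
r_1&=-\frac{p_1}{\beta_0},\qquad r_2=-\frac{p_2+\beta_1r_1}{2\beta_0},\\
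r_3&=-\frac{p_3+2\beta_1r_2+\beta_2r_1}{3\beta_0}.
\end{align*}
For $n_f=3$, $(\beta_1,\beta_2)=(64,\,643.83)$ and
$r_k=(0.14209,\,3.7844,\,95.82)$. For $n_f=4$,
$(\beta_1,\beta_2)=(51.333,\,406.35)$ and
$r_k=(0.15345,\,4.0873,\,100.29)$. The ratio
$R=S_G^{(0)}(Q^2)/S_G^{(0)}(\infty)$ is
\begin{multline*}
R=1+r_1a+\left(r_2+\tfrac12r_1^2+c_2\right)a^2\\
+\left(r_3+r_1r_2+\tfrac16r_1^3+r_1c_2+c_3\right)a^3 .
\end{multline*}
In terms of $h=\alpha_s/\pi$,
\begin{align}
R_{n_f=3}&=1+0.0355\,h-0.0365\,h^2-0.49\,h^3,\nonumber\\
R_{n_f=4}&=1+0.0384\,h-0.0175\,h^2-1.48\,h^3.
\label{n3lo}
\end{align}

The third-order terms are new. The second-order term also differs from
the value of about $-0.8$ used in Refs.~\cite{af,kkt}. That value is
essentially the coefficient function contribution in the normalization
of Refs.~\cite{kp,bkm}, namely $3c_2/16=-0.821$. The factor of three
between the normalizations was noted in Ref.~\cite{mrv}. It must not be
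included in $R$, since $c_2$ is already defined relative to the Born
term $\delta(1-x)$; integrating Eq.~(2.9) of Ref.~\cite{mrv} indeed
gives $-4.378$. The correct contribution is $c_2/16=-0.274$, and the
anomalous dimension cancels most of it, adding $+0.256$ for $n_f=4$.

\begin{table}[t]
\caption{The perturbative correction $R-1$, in percent. The second
column uses $1+0.0384h-0.822h^2$, as quoted in Ref.~\cite{kkt}.}
\begin{tabular}{|c||c|c|c||c|}
\hline
 &\multicolumn{3}{c||}{$n_f=4$}&$n_f=3$\\
\hline
$\alpha_s$&previous&NNLO&N$^3$LO&N$^3$LO\\
\hline\hline
$0.2$&$-0.09$&$0.24$&$0.20$&$0.20$\\
$0.3$&$-0.38$&$0.35$&$0.22$&$0.26$\\
$0.4$&$-0.84$&$0.46$&$0.15$&$0.29$\\
\hline
\end{tabular}
\label{tab:R}
\end{table}

Table~\ref{tab:R} shows the effect. The correction changes sign, and
its variation over the range shown falls from $0.75\%$ to less than
$0.1\%$. Because of the cancellation at second order, the third-order
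term exceeds the second-order one for $n_f=4$. We take its size as the
estimate of the truncation error.

Finally, we turn to the value of $S_G^{(0)}$. By Eqs.~(\ref{rg}) and
(\ref{n3lo}), perturbative corrections change the comparison between
$Q^2=4$ and $54$~GeV$^2$ by less than $0.001$, and we drop them. The
valence sum rule then gives two expressions for the same number,
\beq
S_G^{(0)}=L+t_F=U-\tfrac23\,t_D.
\label{two}
\eeq
Here
\beq
L=0.2281\pm0.020
\eeq
is the contribution from $0.004<x<0.8$ at 4~GeV$^2$~\cite{nmc97}, with
the error used in Ref.~\cite{af}, and
\beq
U=\tfrac13-\tfrac23\,(0.0803\pm0.011)=0.2798\pm0.0073
\eeq
follows from the E866 integral of $\bar d-\bar u$ over $0.015<x<0.35$
at 54~GeV$^2$~\cite{e866}. The remainders $t_F$ and $t_D$ are the
integrals of $(F_2^p-F_2^n)/x$ and of $\bar d-\bar u$ over the
respective unmeasured regions. That they account for the difference
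between the two experiments is well known~\cite{gp}.

Instead of modelling them, we assume only that $t_F\ge0$ and
$t_D\ge0$. Both conditions hold in all the determinations quoted above,
and for the CTEQ6 and MSTW08 fits, which give $0.255$ and
$0.274$~\cite{kkt}. They remain assumptions: some fits have
$\bar d<\bar u$ at very small $x$~\cite{abmp}. Equation~(\ref{two})
then implies
\beq
0.228\pm0.020\le S_G^{(0)}\le0.280\pm0.007.
\label{brack}
\eeq
Moving each end outward by $1.96$ standard deviations gives
\beq
0.189<S_G^{(0)}<0.294.
\eeq
For Gaussian errors each end fails with probability at most $2.5\%$, so
the coverage is at least 95\% whatever the shape of the tails. The
corresponding interval of Ref.~\cite{af} is $0.156$--$0.332$, and the
value $\frac13$ lies seven standard deviations above $U$. If a single
number is wanted, one may take $S_G^{(0)}$ uniformly distributed
between the two ends. The variance is then
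$(U-L)^2/12+(\sigma_L^2+\sigma_U^2)/3$, and
\beq
S_G^{(0)}=0.254\pm0.019.
\eeq
Unlike Eq.~(\ref{brack}), this last result depends on the prior.

As in the determinations with which we compare, we have not corrected
the data for isospin breaking in the measured region, for deuteron
shadowing, or for higher twists. The last two are not negligible for
the lower bound. Ref.~\cite{kkt} estimates that correcting for them
would change $L$ by $-0.027$ and $+0.018$, respectively.

Deuteron data from the Electron-Ion Collider can raise the lower bound
in Eq.~(\ref{brack}), and Drell--Yan data at smaller $x$ can reduce the
upper one. As $\xm$ decreases, however, the measured integral will not
approach a limit, and the isospin-violating part of $F_2^p-F_2^n$ will
eventually have to be fitted and removed.

\end{document}
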